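\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Motion planning in Salvetti complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Salvetti complex of an arbitrary Artin group. We bound the topological complexity of $X$ from above and below in terms of the finite parabolic subgroups of the Coxeter group. The bounds agree, and so give the exact value, for all Artin groups of even, spherical, affine or large type, among others. We also determine the topological complexity of the braid group of every finite complex reflection group.
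\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X$ be a path-connected space, regarded as the set of states of a machine. To plan the motion of the machine is to choose, for each pair of states, a path from the first to the second. The choice can be made continuously only when $X$ is contractible. Farber \cite{Fa03} measured this failure as follows.

\begin{definition}
The \emph{topological complexity} $\tc(X)$ is the least number of open sets covering $X\times X$, on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$. In this normalization, a point has topological complexity $1$.
\end{definition}

For an aspherical space, $\tc(X)$ depends only on the fundamental group, and Farber \cite[\S31]{Fa05} asked how to compute it from the group. Cohen and Pruidze \cite{CP} answered this for right-angled Artin groups. The value is one more than the largest number of vertices covered by two cliques of the defining graph. They obtain the upper bound by restricting a motion planner on a torus, and the lower bound from a product of zero-divisors in cohomology.

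This paper treats general Artin groups, where both steps need replacing. The natural cell complex no longer lies in a torus, and already the braid groups have the rational cohomology of a circle. Some cases have been studied before. Bianchi and Recio-Mitter \cite{BRM}, using a bound of Grant, Lupton and Oprea \cite{GLO}, computed the topological complexity of braid groups of punctured surfaces. These include the Artin groups of types $B_n$ and $\widetilde C_n$. In type $A_n$, our lower bound follows from their work together with that of Bianchi \cite{Bi}. The \emph{pure} braid groups of finite complex reflection groups were treated by Yuzvinsky \cite{Yuz}, following \cite{FY}.

Let $\Gamma$ be a finite simple graph with vertex set $S$, each edge $\{s,t\}$ labeled by an integer $m_{st}\ge2$. The \emph{Artin group} $A_\Gamma$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ for each edge, both sides of length $m_{st}$. Adding the relations $s^2=1$ gives the Coxeter group $W$. A subset $K\subseteq S$ is \emph{spherical} if the subgroup $W_K$ it generates is finite. The \emph{Salvetti complex} $X_\Gamma$ has fundamental group $A_\Gamma$, and has one cell of dimension $\abs{K}$ for each spherical $K$. The $K(\pi,1)$ conjecture, which we do not use, asserts that $X_\Gamma$ is aspherical. This holds in spherical type \cite{De}, in affine type \cite{PS}, and in type FC and dimension two \cite{CD2}.

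The \emph{factors} of a subset of $S$ are its classes under the equivalence relation generated by ``$s$ and $t$ do not commute''. A subset with exactly one factor is \emph{irreducible}. The factors of $wW_Kw^{-1}$ are the groups $wW_Cw^{-1}$, where $C$ is a factor of $K$. Write $c(\cdot\,,\cdot)$ for the number of common factors, and set
\begin{align*}
z(\Gamma)&=\max_{K_1,K_2}\bigl(\abs{K_1}+\abs{K_2}-c(K_1,K_2)\bigr),\\
\uz(\Gamma)&=\max_{K_1,K_2}\Bigl(\abs{K_1}+\abs{K_2}-\max_{w\in W}c(W_{K_1},wW_{K_2}w^{-1})\Bigr),
\end{align*}
where $K_1$ and $K_2$ range over the spherical subsets.

\begin{theo}
For every labeled graph $\Gamma$, we have $\uz(\Gamma)+1\le\tc(X_\Gamma)\le z(\Gamma)+1$. The two bounds agree, so that
\[
\tc(X_\Gamma)=z(\Gamma)+1,
\]
in each of the following cases:
\begin{enumerate}
\item all labels of $\Gamma$ are even;
\item $\Gamma$ is of spherical or affine type;
\item $X_\Gamma$ has dimension at most two, as happens in large type;
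\item some spherical subset of the largest cardinality is irreducible.
\end{enumerate}
\end{theo}

When all labels equal $2$, the spherical subsets are the cliques and their factors are single vertices, so this is the theorem of Cohen and Pruidze. An irreducible spherical Artin group on $n$ generators has topological complexity $2n$. An irreducible affine one on $n+1$ generators has topological complexity $2n+1$. The spherical case does not require the reflection group to be real.

\begin{theo}
Let $W$ be a finite complex reflection group of rank $n$ with $e$ irreducible factors, and let $M$ be the complement of its reflecting hyperplanes. Then $\tc(M/W)=2n-e+1$.
\end{theo}

The space $M/W$ is aspherical \cite{Be}, and its fundamental group is the braid group of $W$. We prove both theorems for all sequential topological complexities. For every $\Gamma$, we also find the exact value for the pure Artin group cover of $X_\Gamma$, and for all sufficiently deep finite covers between the two.

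We do not obtain a formula for $\tc(X_\Gamma)$ valid for every $\Gamma$. In fact, we show that each of the two bounds can be strict in dimension three.

The paper is arranged as follows. Section \ref{sec:tc} provides two tools: an associative product of motion planners, and a lower bound coming from algebraic maps to tori with small fibers. Section \ref{sec:refl} treats finite reflection groups. These are the building blocks for the bounds on Salvetti complexes in Section \ref{sec:sal}. Exact values are derived in Section \ref{sec:artin}, and Section \ref{sec:odd} contains the examples in which the bounds differ.

\section{Topological complexity and motion planning} \label{sec:tc}

Fix an integer $r\ge2$. Let $P_rX$ be the space of $r$-tuples of paths in $X$ with a common initial point, and let $\pi\colon P_rX\to X^r$ be the fibration recording their terminal points. A \emph{local rule} on a subset of $X^r$ is a continuous section of $\pi$ over it. On such a subset, the $r$ projections to $X$ are homotopic.

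Rudyak's invariant $\tc_r(X)$ is the least number of open sets that cover $X^r$ and admit local rules \cite{Ru}. It is a homotopy invariant, and $\tc_2=\tc$. For locally finite CW-complexes, one has $\tc_r(X)\le r\dim X+1$ and $\tc_r(X\times Y)\le\tc_r(X)+\tc_r(Y)-1$, see \cite{BGRT}.

\begin{definition}
A \emph{weighted planner} on $B\subseteq X^r$ consists of continuous functions $t_0,t_1,\ldots\colon B\to[0,1]$, almost all zero and with sum $1$, together with a local rule $s_i$ on each set $\{t_i>0\}$. It has \emph{height at most $k$} on a subset of $B$ if $t_i$ vanishes there for all $i>k$.
\end{definition}

A weighted planner of height at most $k$ is a section of the fiberwise join of $k+1$ copies of $\pi$, with Milnor's topology. This join is a fibration with $(k-1)$-connected fiber. For a finite complex $X$, it has a section over $X^r$ exactly when $\tc_r(X)\le k+1$, see \cite{Sch}.

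\begin{lem} \label{lem:extend}
Let $X$ be a finite complex. For weighted planners of height at most $k$, the following hold.
\begin{enumerate}
\item A planner on the boundary of a cell of $X^r$ of dimension at most $k$ extends over the cell.
\item If a subcomplex $B\subseteq X^r$ admits a planner, then every planner on the $(k-1)$-skeleton of $B$ extends over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement follows from the connectivity of the fiber. For the same reason, any two sections over the $(k-1)$-skeleton are homotopic through sections. Extending such a homotopy over $B$ gives the second statement.
\end{proof}

Next we put the usual proof of the product inequality in a form that is strictly associative. Let $\sigma=(t_i,s_i)$ and $\sigma'=(t'_j,s'_j)$ be weighted planners on $X^r$ and $Y^r$. At a point of $X^r$, divide $[0,1)$ into consecutive half-open intervals $I_0,I_1,\dots$ of lengths $t_0,t_1,\dots$. Define $I'_0,I'_1,\dots$ in the same way at a point of $Y^r$, and put
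\[
t''_\ell=\sum_{i+j=\ell}\operatorname{length}(I_i\cap I'_j).
\]
Both indices are nondecreasing along $[0,1)$, so at most one summand is nonzero. Hence $\{t''_\ell>0\}$ is a disjoint union of open sets indexed by the pairs $(i,j)$ with $i+j=\ell$. Use the rule $s_i\times s'_j$ on the set with index $(i,j)$. This defines a weighted planner $\sigma\times\sigma'$ on $(X\times Y)^r$.

\begin{prop} \label{prop:product}
This product is associative, commutative and compatible with restriction. The planner of height $0$ on a point is a unit. If $\sigma$ and $\sigma'$ have heights at most $k$ and $k'$ on $B$ and $B'$, then $\sigma\times\sigma'$ has height at most $k+k'$ on $B\times B'$.
\end{prop}
\begin{proof}
At each point, a weighted planner is the step function on $[0,1)$ with value $(i,s_i)$ on $I_i$. The product adds the first entries of two step functions and pairs the second entries. All the assertions follow.
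\end{proof}

We turn to lower bounds. Let $\bT=(\C^*)^m$, and let $\cL_\bT$ be the local system on $\bT$ given by the regular representation $\C[\pi_1\bT]$. We use the exactness of the Mellin transform, due to Gabber and Loeser \cite{GL}. See Liu, Maxim and Wang \cite{LMW} for the complex setting, and for applications to semismall maps on which the next lemma is modeled.

\begin{thm}[\cite{GL,LMW}] \label{thm:mellin}
If $P$ is an algebraically constructible perverse sheaf on $\bT$, then $H^i(\bT;P\otimes\cL_\bT)=0$ for $i\ne0$.\qed
\end{thm}

Let $V$ be a smooth connected complex variety of dimension $N$. The \emph{defect} of a morphism $f\colon V\to\bT$ is
\[
\delta(f)=\dim\{(x,x')\in V\times V\mid f(x)=f(x')\}-N.
\]

\begin{lem} \label{lem:vanish}
We have $H^s(V;f^*\cL_\bT)=0$ for $s<N-\delta(f)$.
\end{lem}
\begin{proof}
Write $\delta=\delta(f)$. The stalk of $R^if_!\C$ at $y$ is $H^i_c(f^{-1}(y);\C)$, which vanishes unless $2\dim f^{-1}(y)\ge i$. By the definition of $\delta$, the set of such $y$ has dimension at most $N+\delta-i$. This says that the perverse cohomology of $Rf_!\C[N]$ lies in degrees at most $\delta$. Since $V$ is smooth, Verdier duality shows that the perverse cohomology of $Rf_*\C[N]$ lies in degrees at least $-\delta$. By Theorem \ref{thm:mellin},
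\[
H^s(\bT;Rf_*\C\otimes\cL_\bT)=0\quad\text{for }s<N-\delta.
\]
The preimage of a small ball in $\bT$ is semialgebraic, so it has the homotopy type of a finite complex. Therefore the natural map $Rf_*\C\otimes\cL_\bT\to Rf_*f^*\cL_\bT$ is an isomorphism, although $\cL_\bT$ has infinite rank. The lemma follows.
\end{proof}

The point of the next result is that the map may change from one open set to another. Its proof uses a filtration related to the spectral sequence of Farber and Mescher \cite{FM}.

\begin{prop} \label{prop:lower}
Let $f_w\colon V\to\bT_w$ be a family of morphisms to tori, all of defect at most $\delta$. Suppose that $V=U_0\cup\dots\cup U_k$ is an open cover, and that on each component of each $U_i$ some $f_w$ is null-homotopic. Then $k\ge N-\delta$.
\end{prop}
\begin{proof}
Let $G=\pi_1V$ act on $\Lambda_w=\pi_1\bT_w$ by translation through $f_w$, and put $\Omega=\coprod_w\Lambda_w$. By hypothesis, the covering of $V$ with fiber $\Omega$ has a section over each $U_i$. A partition of unity then gives a $G$-map from $\widetilde V$ to the join $\Sigma$ of $k+1$ copies of $\Omega$, a simplicial complex of dimension $k$. Replace $V$ by a homotopy equivalent finite complex $B$. We obtain a chain map of $\C G$-modules
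\[
\varphi\colon C_*(\widetilde B)\to C_*(\Sigma)
\]
which preserves augmentations.

The module $C_s(\Sigma)$ is a direct sum of modules $\C[\Lambda_{w_0}\times\dots\times\Lambda_{w_s}]$. Each of these is the pullback of $\cL_\bT$ under $(f_{w_0},\dots,f_{w_s})$, with $\bT=\bT_{w_0}\times\dots\times\bT_{w_s}$. The defect of this morphism is at most that of $f_{w_0}$. Suppose that $k<N-\delta$. Since the cohomology of $B$ commutes with direct sums, Lemma \ref{lem:vanish} gives
\[
H^s(B;C_s(\Sigma))=0\quad\text{for }0\le s\le k.
\]

If $\varphi$ vanishes in degrees above $s$, then $\varphi_s\partial=\partial\varphi_{s+1}=0$. So $\varphi_s$ is a cocycle, and hence $\varphi_s=h\partial$ for some $h\colon C_{s-1}(\widetilde B)\to C_s(\Sigma)$. The chain map $\varphi-h\partial-\partial h$ vanishes in degrees at least $s$. Descending from $s=k$ to $s=0$, we find that $\varphi$ is chain homotopic to zero. This is impossible, as $\varphi$ preserves augmentations.
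\end{proof}

\section{Reflection arrangements} \label{sec:refl}

Let $W$ be a finite group generated by unitary reflections of $E=\C^n$, with no nonzero fixed vector. A \emph{root} is a nonzero vector orthogonal to a reflecting hyperplane. It is convenient to place the arrangement in the dual space, so we put
\[
M=\{x\in E^*\mid x(\alpha)\ne0\text{ for every root }\alpha\}.
\]
The group $W$ acts freely on $M$.

\begin{thm} \label{thm:refl}
If $W$ has $e$ irreducible factors, then $\tc_r(M/W)=rn-e+1$.
\end{thm}

We prove the upper bound by dividing out a circle action, and the lower bound by computing a defect. The use of a diagonal action to save one local rule goes back to Grant \cite{Gr}. Here the action has nontrivial isotropy, which is controlled by Springer's theory of regular elements.

\begin{prop} \label{prop:circle}
If $W$ is irreducible, then $\tc_r(M/W)\le rn$.
\end{prop}
\begin{proof}
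Let $S^1$ act on $Y=M/W$ by scalar multiplication, and diagonally on $Y^r$. All stabilizers are finite.

We first show that each orbit in $Y^r$ admits a local rule. Let $\mu\subset S^1$ be the stabilizer of $(y_1,\dots,y_r)$, and let $\zeta$ generate $\mu$. A point $Wx$ is fixed by $\mu$ exactly when $wx=\zeta x$ for some $w\in W$. By \cite[Thm.~4.2]{Sp}, the elements of $W$ having an eigenvector in $M$ with eigenvalue $\zeta$ form a single conjugacy class. So $Y^\mu$ is the image of $M\cap\ker(w-\zeta)$ for one element $w$. This set is a complement of complex hyperplanes, so $Y^\mu$ is path-connected. Choose paths $\gamma_j$ in $Y^\mu$ from $y_1$ to $y_j$. Then $\tau\mu\mapsto(\tau\gamma_1,\dots,\tau\gamma_r)$ is a local rule on the orbit.

The space $Y^r$ is a smooth affine variety. By averaging, it carries an invariant, proper, nonnegative, strictly plurisubharmonic function $\psi$. Choose a homotopy equivalence from a finite complex to $Y^r$, and a regular sublevel set $Z$ of $\psi$ containing its image. It suffices to cover $Z$ by $rn$ open sets with local rules. After a small invariant perturbation of $\psi$, we may assume that the critical orbits in $Z$ are nondegenerate \cite[\S4]{Wa}.

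At a critical point, the Hessian $Q$ satisfies $Q(v)+Q(iv)>0$ for $v\ne0$. As in the Andreotti--Frankel theorem, a subspace on which $Q\le0$ therefore has real dimension at most $rn$. The tangent line to the orbit lies in the kernel of $Q$, so the index is at most $rn-1$.

By equivariant Morse theory \cite[\S4]{Wa}, the manifold $Z$ is built from handles with cores $S^1\times_\mu D$, where $D$ is the disk of a representation of a finite group $\mu$ and $\dim D\le rn-1$. Triangulating these disks equivariantly, we see that $Z$ is $S^1$-homotopy equivalent to a finite $S^1$-complex with cells $S^1/\mu\times D^j$, where $0\le j\le rn-1$. For each $j$, the union of the open cells of index $j$ has an open neighborhood which deforms onto the disjoint union of their central orbits. The pullback of $\pi$ has a section over each of these orbits, and hence over the neighborhood. This gives the required $rn$ open sets.
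\end{proof}

\begin{lem} \label{lem:quadric}
If $W$ is irreducible, then a quadratic form on $E$ which vanishes on all roots is zero.
\end{lem}
\begin{proof}
Let $b$ be the symmetric bilinear form associated to the quadratic form. Join two root lines by an edge if they are not orthogonal. Since $W$ is irreducible, this graph is connected and the roots span $E$. We show that $b(\alpha,\beta)=0$ by induction on the distance $k$ between $\alpha$ and $\beta$. The case $k=0$ is the hypothesis.

For $k\ge1$, let $\alpha=\alpha_0,\alpha_1,\dots,\alpha_k=\beta$ be a shortest path. A reflection with root $\alpha_1$ takes $\alpha$ to a root $\alpha'=\alpha+a\alpha_1$ with $a\ne0$. If $k=1$, then $0=b(\alpha',\alpha')=2a\,b(\alpha,\beta)$. If $k\ge2$, then $\alpha$ is orthogonal to $\alpha_2$ and $\alpha_1$ is not, so $\alpha'$ is not. Both $\alpha'$ and $\alpha_1$ are thus within distance $k-1$ of $\beta$. By induction, $b(\alpha,\beta)=b(\alpha',\beta)-a\,b(\alpha_1,\beta)=0$.
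\end{proof}

Choose one root on each root line. Let $f$ be the morphism from $M^r$ to a torus whose coordinates are the ratios $x_j(\alpha)/x_1(\alpha)$, for $2\le j\le r$ and all chosen roots $\alpha$.

\begin{lem} \label{lem:defect}
If $W$ is irreducible, then $\delta(f)\le1$.
\end{lem}
\begin{proof}
Suppose that $f(x)=f(x')$. The quadratic form $x_jx'_1-x'_jx_1$ vanishes on all roots, so $x_jx'_1=x'_jx_1$ as polynomials on $E$ by Lemma \ref{lem:quadric}.

If $x'_1=\lambda x_1$ for a scalar $\lambda$, then $x'_j=\lambda x_j$ for all $j$. Such pairs form a set of dimension $rn+1$. Otherwise, unique factorization gives scalars $\lambda_j$ with $x_j=\lambda_jx_1$ and $x'_j=\lambda_jx'_1$. Such pairs form a set of dimension at most $2n+r-1$, and this is at most $rn+1$ since $(r-2)(n-1)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
The space $M/W$ is a product over the irreducible factors of $W$. Proposition \ref{prop:circle} and the product inequality give the upper bound.

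For $w=(w_1,\dots,w_r)\in W^r$, put $f_w(x)=f(w_1x_1,\dots,w_rx_r)$. Defects add under products, so $\delta(f_w)\le e$ by Lemma \ref{lem:defect}. Pull back to $M^r$ a cover of $(M/W)^r$ by $k+1$ open sets with local rules, and let $U$ be a component of one of the resulting sets. The $r$ projections $U\to M/W$ are homotopic. Lifting the homotopies to $M$, we find $w\in W^r$ such that the maps $x\mapsto w_jx_j$ are homotopic on $U$. Then $f_w$ is null-homotopic on $U$, and Proposition \ref{prop:lower} gives $k\ge rn-e$.
\end{proof}

\section{Motion planning in Salvetti complexes} \label{sec:sal}

Return to a labeled graph $\Gamma$ with Coxeter group $W$, and write $X=X_\Gamma$. This complex is assembled from one Coxeter polytope for each spherical subset $K$, giving an open cell $e_K$. We use the following properties, see \cite{Sa,CD1}.
\begin{enumerate}
\item[(S1)] For $J\subseteq S$, the cells $e_K$ with $K\subseteq J$ form a subcomplex $X_J$. It is the Salvetti complex of the labeled subgraph spanned by $J$.
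\item[(S2)] If $J$ has factors $J_1,\dots,J_p$, then $X_J=X_{J_1}\times\dots\times X_{J_p}$, compatibly with the cells and with the inclusions in (S1).
\item[(S3)] If $K$ is spherical, then $X_K\simeq M/W_K$, where $M$ is the complement of the complexified reflection arrangement of $W_K$. The edge $e_{\{s\}}$ corresponds to a positive half-turn around the hyperplane of $s$.
\end{enumerate}

For a tuple $\bK=(K_1,\dots,K_r)$ of spherical subsets, let $e_\bK$ be the corresponding open cell of $X^r$. Its dimension is $\abs{\bK}=\sum_j\abs{K_j}$. Let $c(\bK)$ be the number of factors common to all the $K_j$, and use the same notation for tuples of finite parabolic subgroups. Put
\[
\bar c(\bK)=\max_{w\in W^r}c(w_1W_{K_1}w_1^{-1},\dots,w_rW_{K_r}w_r^{-1}),
\]
\[
z_r(\Gamma)=\max_\bK\bigl(\abs{\bK}-c(\bK)\bigr),\qquad
\uz_r(\Gamma)=\max_\bK\bigl(\abs{\bK}-\bar c(\bK)\bigr).
\]

\begin{thm} \label{thm:main}
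For every $\Gamma$ and every $r\ge2$, we have
\[
\uz_r(\Gamma)+1\le\tc_r(X_\Gamma)\le z_r(\Gamma)+1.
\]
\end{thm}

The upper bound is Proposition \ref{prop:planner} with $J=S$. The lower bound is Proposition \ref{prop:cover} with $H=W$.

\begin{prop} \label{prop:planner}
There are weighted planners $\sigma_J$ for the spaces $X_J$, defined on $X_J^r$ for all $J\subseteq S$, such that
\begin{enumerate}
\item $\sigma_J$ restricts to $\sigma_{J'}$ whenever $J'\subseteq J$;
\item $\sigma_J$ is the product of the planners $\sigma_{J_i}$ over the factors $J_i$ of $J$;
\item $\sigma_J$ has height at most $\abs{\bK}-c(\bK)$ on each cell $e_\bK$ of $X_J^r$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\abs{J}$, starting with the planner of height $0$ on the point $X_\emptyset$.

Suppose that $J$ has several factors $J_i$, and define $\sigma_J$ by (2). Its restriction to $X_{J'}^r$ is the product of the planners $\sigma_{J'\cap J_i}$. By induction and Proposition \ref{prop:product}, this is the product over all factors of $J'$, which is $\sigma_{J'}$. Both $\abs{\bK}$ and $c(\bK)$ are sums of the corresponding numbers for the tuples $(K_1\cap J_i,\dots,K_r\cap J_i)$. So (3) holds as well.

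Suppose now that $J$ is irreducible. By (1), the planners $\sigma_{J'}$ with $J'\subsetneq J$ agree on overlaps, and define a planner on the union of the $X_{J'}^r$. The remaining cells $e_\bK$ are those with $K_1\cup\dots\cup K_r=J$. A common factor of the $K_j$ is a factor of their union. So every remaining cell has $c(\bK)=0$, except for the cell $\bK=(J,\dots,J)$, which is present only if $J$ is spherical.

If $J$ is not spherical, extend the planner over the remaining cells in order of dimension. By Lemma \ref{lem:extend}(1), this can be done with height at most $\abs{\bK}$ on $e_\bK$.

If $J$ is spherical, let $n=\abs{J}$. Extend in the same way, but only over the $(rn-2)$-skeleton of $X_J^r$. This skeleton contains every $X_{J'}^r$ with $J'\subsetneq J$, since $r(n-1)\le rn-2$. By (S3) and Proposition \ref{prop:circle}, the complex $X_J^r$ admits a planner of height at most $rn-1$. By Lemma \ref{lem:extend}(2), the planner already constructed extends over $X_J^r$ with height at most $rn-1$. The cells added in this last step either have dimension $rn-1$ and $c(\bK)=0$, or have dimension $rn$ and $c(\bK)=1$. So (3) holds on them.
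\end{proof}

For the lower bound we compare winding numbers up to conjugation, an idea used for braid groups in \cite{BRM}. Let $\widehat X\to X$ be the covering with deck group $W$. It has vertex set $W$, and an oriented edge from $w$ to $ws$ for each $w\in W$ and $s\in S$. For a reflection $t\in W$, let $\theta_t$ be the cochain with value $1$ on this edge if $wsw^{-1}=t$, and value $0$ otherwise. Each of the two paths bounding a $2$-cell crosses every reflection of the corresponding dihedral subgroup exactly once. So $\theta_t$ is a cocycle, and its class in $H^1(\widehat X;\Z)$ satisfies
\begin{equation} \label{eq:theta}
w^*\theta_t=\theta_{w^{-1}tw}\qquad\text{for }w\in W.
\end{equation}

Let $\alpha_t$ be the positive root of $t$ in the complexified geometric representation of $W$. For a finite parabolic subgroup $G$, let $E_G$ be the span of the roots $\alpha_t$ with $t\in G$, and put $\rk G=\dim E_G$. Recall that $\alpha_t\in E_G$ only if $t\in G$, see \cite[\S5.5]{Hu}. Recall also that the factors of $G$ are generated by the classes of its reflections under the equivalence relation generated by noncommutation.

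Let $M_G\subset E_G^*$ be the arrangement complement of $G$. It is the product of the spaces $M_F$ over the factors $F$ of $G$. Define functions $g_{G,t}\colon M_G\to\C^*$ by
\[
g_{G,t}(x)=\begin{cases}x(\alpha_t)&\text{if }t\in G,\\ 1&\text{if }t\notin G.\end{cases}
\]
If $G=W_K$, then (S3) gives a map $\iota_G\colon M_G\to\widehat X$ into the component over $X_K$ containing the vertex $1$. The class $\theta_t$ counts half-turns around the hyperplane of $t$, so
\begin{equation} \label{eq:winding}
\iota_G^*\theta_t=2[g_{G,t}]\quad\text{in }H^1(M_G;\Z)=[M_G,\C^*].
\end{equation}
Translating by elements of $W$ and using \eqref{eq:theta}, we obtain a map $\iota_G$ satisfying \eqref{eq:winding} for every finite parabolic subgroup $G$.

Given finite parabolic subgroups $G_1,\dots,G_r$, let $f_{G_1,\dots,G_r}$ be the morphism from $M_{G_1}\times\dots\times M_{G_r}$ to a torus with coordinates
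\[
g_{G_j,t}(x_j)/g_{G_1,t}(x_1),
\]
where $2\le j\le r$ and $t$ ranges over the reflections in $G_1\cup\dots\cup G_r$.

\begin{lem} \label{lem:parabolic}
The defect of $f_{G_1,\dots,G_r}$ is at most $c(G_1,\dots,G_r)$.
\end{lem}
\begin{proof}
Two points $x$ and $x'$ have the same image exactly when, for every $t$, the ratio
\[
\lambda_t=g_{G_j,t}(x_j)/g_{G_j,t}(x'_j)
\]
is independent of $j$. In that case $\lambda_t=1$ unless $t$ lies in every $G_j$. Let $F$ be a factor of $G_j$ which is not a common factor, and let $x_F,x'_F\in M_F$ be the corresponding components of $x_j$ and $x'_j$. We claim that $x_F=x'_F$. Equivalently, $\lambda_t=1$ for every reflection $t\in F$.

Suppose first that $F\not\subseteq G_i$ for some $i$. Then $E_F\cap E_{G_i}$ is a proper subspace of $E_F$, so some nonzero linear form $\ell$ on $E_F$ vanishes on it. If $t\in F$ is a reflection, then either $t\in G_i$ and $\ell(\alpha_t)=0$, or $\lambda_t=1$. So the quadratic form $\ell\cdot(x_F-x'_F)$ vanishes on all roots of $F$. Lemma \ref{lem:quadric} gives $x_F=x'_F$.

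Otherwise $F$ lies in every $G_i$, and for some $i$ it is properly contained in a factor $F'$ of $G_i$. The group $F'$ is not contained in $G_j$, for it would then lie in a single factor of $G_j$, necessarily $F$. By the first case, $\lambda_t=1$ for all reflections $t\in F'$. This proves the claim.

Thus $x$ and $x'$ agree in all components except those belonging to common factors. By Lemma \ref{lem:defect}, each common factor contributes at most $1$ to the defect.
\end{proof}

\begin{prop} \label{prop:cover}
Let $H$ be a subgroup of $W$, and let $G_1,\dots,G_r$ be finite parabolic subgroups of $W$. Then
\[
\tc_r(\widehat X/H)>\sum_{j=1}^r\rk G_j-\max_{w\in H^r}c(w_1G_1w_1^{-1},\dots,w_rG_rw_r^{-1}).
\]
\end{prop}
\begin{proof}
Let $V=M_{G_1}\times\dots\times M_{G_r}$. For $w\in H^r$, put $G'_j=w_jG_jw_j^{-1}$. The element $w_j$ defines an isomorphism $M_{G_j}\to M_{G'_j}$. Let $f_w$ be the composite of the product of these isomorphisms with $f_{G'_1,\dots,G'_r}$. By Lemma \ref{lem:parabolic}, its defect is at most $c(G'_1,\dots,G'_r)$.

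The maps $\iota_{G_j}$ give a map $V\to(\widehat X/H)^r$. Pull back a cover by $k+1$ open sets with local rules, and let $U$ be a component of one of the resulting sets. Lifting homotopies to $\widehat X$, we find $w\in H^r$ such that the $r$ maps $x\mapsto w_j\iota_{G_j}(x_j)$ are homotopic on $U$.

By \eqref{eq:theta} and \eqref{eq:winding}, the $j$-th of these maps pulls $\theta_t$ back to twice the class of the function $x\mapsto g_{G'_j,t}(w_jx_j)$. Since $H^1(U;\Z)$ is torsion-free, the class of this function is independent of $j$. Hence $f_w$ is null-homotopic on $U$, and Proposition \ref{prop:lower} completes the proof.
\end{proof}

\begin{remark}
This proof uses only the classes $\theta_t$ and the maps $\iota_G$, which are also available on a $K(A_\Gamma,1)$. So the lower bound of Theorem \ref{thm:main} holds for the group $A_\Gamma$, whether or not $X_\Gamma$ is aspherical.
\end{remark}

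\section{Artin groups} \label{sec:artin}

Let $d=\dim X_\Gamma$, the largest cardinality of a spherical subset. Call $\Gamma$ \emph{tight} if $\uz_r(\Gamma)=z_r(\Gamma)$ for all $r$. In that case $\tc_r(X_\Gamma)=z_r(\Gamma)+1$ by Theorem \ref{thm:main}. Both $z_r$ and $\uz_r$ are additive over the factors of $S$, so $\Gamma$ is tight if the subgraph spanned by each factor is.

\begin{thm} \label{thm:even}
If all labels of $\Gamma$ are even, then $\tc_r(X_\Gamma)=z_r(\Gamma)+1$.
\end{thm}
\begin{proof}
The abelianization of $W$ is $(\Z/2)^S$, and the image of $W_C$ in it is $(\Z/2)^C$. So $W_C$ and $W_{C'}$ are conjugate only if $C=C'$. It follows that $\bar c(\bK)=c(\bK)$ for every $\bK$, and $\Gamma$ is tight.
\end{proof}

For right-angled Artin groups, this is the theorem of \cite{CP} when $r=2$, and of Gonz\'alez, Guti\'errez and Yuzvinsky \cite{GGY} in general.

\begin{thm} \label{thm:irreducible}
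Suppose that some spherical subset $C$ of cardinality $d$ is irreducible. Then $\Gamma$ is tight, and
\[
\tc_r(X_\Gamma)=\begin{cases}
rd&\text{if $C$ is the only spherical subset of cardinality $d$,}\\
rd+1&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
In the first case, the tuple $(C,\dots,C)$ has $c=\bar c=1$, and every other tuple has $\abs{\bK}\le rd-1$. So $\uz_r=z_r=rd-1$.

In the second case, let $K\ne C$ be spherical of cardinality $d$. We recall why $W_K$ is not conjugate to $W_C$. In the Davis complex \cite{Da}, the group $W_C$ fixes the center of a maximal cell of type $C$. This point is isolated in the fixed set, which is convex, so it is the only fixed point. The same holds for $K$, and $W$ preserves the types of cells.

The only factor of $W_C$ has rank $d$, so it is not conjugate to any factor of $W_K$. Hence $\bar c(C,K,\dots,K)=0$ and $\uz_r=z_r=rd$.
\end{proof}

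\begin{cor} \label{cor:types}
The graph $\Gamma$ is tight in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is of spherical type. If $S$ has $e$ factors, then $\tc_r(X_\Gamma)=r\abs{S}-e+1$.
\item Every factor of $S$ is of affine type. Then $\tc_r(X_\Gamma)=rd+1$.
\item $d\le2$. In particular, this covers large type, where all labels are at least $3$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) and (2), additivity allows us to assume that $S$ is irreducible. Then (1) is the first case of Theorem \ref{thm:irreducible}. In affine type, all proper subsets of $S$ are spherical, and removing a suitable vertex leaves an irreducible subset. So the second case applies.

For (3), if some edge has label at least $3$, it is an irreducible spherical subset of cardinality $d=2$. Otherwise all labels are even.
\end{proof}

This completes the proofs of the theorems of the introduction. We close the section with an exact value that holds for every $\Gamma$ after passing to a finite cover.

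\begin{thm} \label{thm:pure}
Let $e$ be the number of spherical factors of $S$. There is a subgroup $H_0$ of finite index in $W$ such that
\[
\tc_r(\widehat X/H)=rd-e+1
\]
for every subgroup $H\le H_0$ and every $r\ge2$. In particular, this holds for $\widehat X$, whose fundamental group is the pure Artin group.
\end{thm}
\begin{proof}
Let $S_0$ be the union of the spherical factors, and let $S_1=S\setminus S_0$. Choose a spherical subset $K$ of cardinality $d$. It contains $S_0$. Let $R_1$ be the set of reflections of $W_{K\cap S_1}$.

In an infinite irreducible Coxeter group, every reflection has infinitely many conjugates. Indeed, the orbit of a root spans the geometric representation \cite[\S6.3]{Hu}, which is faithful. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. So there is $u\in W_{S_1}$ with $uR_1u^{-1}\cap R_1=\emptyset$. The group $W_{S_1}$ is finitely generated and linear, hence residually finite. Choose a normal subgroup $H_0$ of finite index in it, modulo which the elements of $R_1\cup uR_1u^{-1}$ remain distinct.

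Let $H\le H_0$. Apply Proposition \ref{prop:cover} with $G_1=uW_Ku^{-1}$ and $G_2=\dots=G_r=W_K$. No element of $R_1$ is $H$-conjugate to an element of $uR_1u^{-1}$. So the only common factors that can occur are the $e$ factors of $W_{S_0}$, and $\tc_r(\widehat X/H)>rd-e$.

Conversely, $\widehat X/H$ is homotopy equivalent to the product of $M_{W_{S_0}}$ and a complex of dimension $d-\abs{S_0}$. The first of these is the product of $(\C^*)^e$ and a smooth affine variety of dimension $\abs{S_0}-e$. So $\widehat X/H$ has the homotopy type of the product of an $e$-torus and a complex of dimension $d-e$. Since $\tc_r(S^1)=r$, we obtain
\[
\tc_r(\widehat X/H)\le(r-1)e+r(d-e)+1=rd-e+1.\qedhere
\]
\end{proof}

For finite $W$, this is the real case of the theorem of Yuzvinsky \cite{Yuz}.

\section{Odd labels} \label{sec:odd}

An odd label makes two generators conjugate. The following examples show that this may or may not save a local rule. Both have $d=3$, $\uz(\Gamma)=5$ and $z(\Gamma)=6$, so Corollary \ref{cor:types}(3) does not extend to dimension three.

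\begin{example} \label{ex:one}
Let $\Gamma$ consist of two triangles $K=\{a,b,c\}$ and $K'=\{a',b',c'\}$ with all labels $2$, together with an edge $\{a,a'\}$ labeled $3$. The triangles have no common factor, but $a$ is conjugate to $a'$. Thus $z(\Gamma)=6$ and $\uz(\Gamma)=5$. We claim that $\tc(X_\Gamma)=6$.

The complex $X_\Gamma\times X_\Gamma$ has four $6$-cells. Their closures are tori, which meet pairwise in dimension at most $3$. On each torus, let $S^1$ rotate the coordinate $a$ or $a'$ in both factors simultaneously. The two projections of an orbit are freely homotopic in $X_\Gamma$, so each orbit admits a local rule. The torus is the product of an orbit and a $5$-torus, and so it admits a weighted planner of height at most $5$.

Choose a planner of height at most $5$ on the $4$-skeleton of $X_\Gamma\times X_\Gamma$. By Lemma \ref{lem:extend}, it extends over each of the four tori and over the remaining $5$-cells. Hence $\tc(X_\Gamma)=\uz(\Gamma)+1$.
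\end{example}

\begin{example} \label{ex:two}
Add to the graph of Example \ref{ex:one} a vertex $a''$, joined to $b$ and $c$ by edges labeled $2$, and to $a'$ by an edge labeled $3$. There are now three spherical subsets of cardinality $3$, and any two of them contain conjugate generators. So again $z(\Gamma)=6$ and $\uz(\Gamma)=5$. We claim that $\tc(X_\Gamma)=7$.

The subcomplex spanned by $a,a'',b,c$ is $(S^1\vee S^1)\times S^1\times S^1$. Map one $3$-torus to it by the loops $a^2(a'')^2$, $b^2$, $c^2$, and map another to $X_{K'}$ by the loops $(a')^2$, $(b')^2$, $(c')^2$. Both maps lift to $\widehat X$. Let $U$ be a connected open subset of the resulting $6$-torus over which the pullback of $\pi$ has a section.

Consider a loop in $U$ with coordinates $(p_1,p_2,p_3,q_1,q_2,q_3)\in\Z^6$. Evaluating the classes $\theta_t$ on its two projections gives, for some $w\in W$, the identity
\[
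p_1([a]+[a''])+p_2[b]+p_3[c]=q_1[wa'w^{-1}]+q_2[wb'w^{-1}]+q_3[wc'w^{-1}]
\]
in the free abelian group on the reflections. The abelianization of $W$ shows that $b$ and $c$ are not conjugate to elements of $K'$, so $p_2=p_3=0$. The reflections on the right commute with each other, while $a$ and $a''$ do not, so $p_1=0$. Then all the $q_i$ vanish too.

Thus $U$ is contractible in the $6$-torus. At least $7$ such sets are needed to cover that torus, so $\tc(X_\Gamma)=z(\Gamma)+1$.
\end{example}

\begin{remark}
In Example \ref{ex:two}, the argument of Example \ref{ex:one} shows that each closed cell of $X_\Gamma\times X_\Gamma$ can be covered by six open sets with local rules. These rules cannot be made compatible. A formula for all Artin groups must therefore take account of how the spherical subsets overlap, and not only of their conjugacy classes. We leave this problem open.
\end{remark}

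\end{document}
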